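\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}

\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\mcY}{\mathcal{Y}}
\newcommand{\mbF}{\mathbb{F}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbZ}{\mathbb{Z}}
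\newcommand{\mr}{\mathrm}

\begin{document}

\title[Global generation on \'etale covers]{Frobenius pull-back and global generation \\ of ample bundles on \'etale covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective curve of genus $g\geq 2$ in odd characteristic $p$. We study whether an ample vector bundle of rank $n$ on $X$ becomes globally generated on a finite \'etale cover. We prove that it always does if $p>6n(n-1)(g-1)+1$. If instead $n<p\leq n(n-1)(g-1)-n$ and the ground field is uncountable, then there are stable ample bundles of rank $n$ with no section on any such cover. Both results follow from a two-sided estimate for the degrees of line subbundles on \'etale covers. The upper bound comes from Frobenius-destabilized bundles, such as those attached to dormant opers. The lower bound comes from conformal blocks, whose reduction modulo $p$ we control by Frobenius pull-back of parabolic bundles on the three-pointed line.
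\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective curve of genus $g\geq 2$ over an algebraically closed field $k$ of odd characteristic $p$. By a {\it cover} of $X$ we always mean a connected finite \'etale cover $\pi:Y\to X$. A vector bundle $\mcE$ on $X$ is {\it \'etale globally generated} if $\pi^*\mcE$ is globally generated for some cover $\pi$. This paper concerns the following question, which we recall as having been raised by D. Litt for complex curves:
\begin{center}
{\it Is every ample vector bundle on $X$ \'etale globally generated?}
\end{center}

If arbitrary finite morphisms are allowed, then the answer is yes, and I. Biswas and A. J. Parameswaran determined all bundles that become globally generated in that sense (cf.~\cite{BiPa}). The \'etale case is much more rigid. There are only countably many covers, and the ratio $\mu(\mcE)/(g-1)$ does not change under pull-back, so the Riemann--Roch theorem never produces a section when $\mcE$ is semistable of small slope. Line bundles can be treated with theta functions, following an idea of M. Raynaud (cf.~\cite{Ray} and Lemma \ref{Lline}). We know of no earlier answer in higher rank.

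We show that the answer depends on the characteristic, and that in rank $n$ it changes when $p$ is of size $n^2g$.

\begin{intthm}[cf. Theorem \ref{Tgen}]\label{ThA}
Let $\mcE$ be a rank-$n$ vector bundle on $X$ with
\[
\mu_{\min}(\mcE)>\frac{6(n-1)(g-1)}{p-1}.
\]
Then, on some cover, $\mcE$ is globally generated and is a quotient of a direct sum of ample line bundles. In particular, if $p>6n(n-1)(g-1)+1$, then every ample bundle of rank $n$ on $X$ is \'etale globally generated.
\end{intthm}

\begin{intthm}[cf. Corollary \ref{Cneg}]\label{ThB}
Suppose that $k$ is uncountable, that $2\leq n<p$, and that $d$ is an integer with
\[
0<\frac dn\leq\frac{(n-1)(g-1)-1}{p}.
\]
Then a very general stable bundle of rank $n$ and degree $d$ on $X$ is ample and has no nonzero section on any cover. Such bundles exist whenever $n<p\leq n(n-1)(g-1)-n$.
\end{intthm}

For instance, in rank two over an uncountable field, the answer is yes for $p>12g-11$ and no for $p\leq 2g-4$, on every curve of genus $g$.

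The threshold has its origin in Frobenius instability. Let us set
\[
\lambda(\mcE):=\sup\left\{\frac{\deg\mcN}{\deg\pi}\ \middle|\ \pi\text{ is a cover and }\mcN\subseteq\pi^*\mcE\text{ is a line subsheaf}\right\}.
\]
The classical bound of Nagata and Mukai--Sakai (cf.~\cite{MuSa}), applied on all covers, gives $\lambda(\mcE)\geq\mu(\mcE)-(n-1)(g-1)/n$. Now suppose that $\mcE$ is maximally Frobenius-destabilized. For large $p$, such bundles correspond to dormant opers, by work of K. Joshi and C. Pauly (cf.~\cite{JoPa}) that was extended to parabolic bundles by Y. Wakabayashi (cf.~\cite{Wak}). The oper structure embeds $\mcE$ in the Frobenius direct image of a line bundle, and this forces $\lambda(\mcE)\leq\mu(\mcE)-(n-1)(g-1)/p$. It turns out that these very special bundles govern the general one, up to a factor of about $3$.

\begin{intthm}[cf. Proposition \ref{Pflag} and Theorem \ref{Tupper}]\label{ThC}
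Every rank-$n$ vector bundle $\mcE$ on $X$ satisfies
\[
\mu(\mcE)-\lambda(\mcE)\leq\frac{3(n-1)(g-1)}{p-1}.
\]
If $k$ is uncountable, $2\leq n<p$, and $\mcE$ is very general of degree divisible by $n$, then
\[
\mu(\mcE)-\lambda(\mcE)\geq\frac{(n-1)(g-1)}{p}.
\]
\end{intthm}

The main work is the first inequality for $n=2$, whose proof has to produce suitable covers. We lift $X$ to characteristic zero and consider a bundle $\mcV$ of $\mathfrak{sl}_2$-conformal blocks with one moving point, at a level close to $p/2$. It maps nontrivially to every rank-two bundle with trivial determinant, and its slope is about $-3g/p$. We prove that, up to a twist, $\mcV$ has a model whose reduction is built from \'etale trivializable bundles (cf. Corollary \ref{Cmodel}). On a totally degenerate curve, $\mcV$ breaks into hypergeometric parabolic bundles, and these are fixed by parabolic Frobenius pull-back. Gluing gives the assertion for the generic curve, and specialization gives it for every curve. Higher rank is reached by an analogue of Hermite's reduction of lattices.

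Several ingredients have precedents. Reduction to three-pointed lines is how dormant opers are counted (cf.~\cite{Mzk}, \cite{Wak2}). Frobenius structures on hypergeometric equations, and the transfer of convergence from a generic point to special points, go back to B. Dwork (cf.~\cite{Dwo}); for Frobenius structures obtained from rigidity, see \cite{EsGr}. Other arithmetic aspects of conformal blocks are studied in \cite{BBMP}, \cite{BeFa}, and \cite{God}.

Finally, we point out what remains open. We do not determine the exact constants in Theorems \ref{ThA} and \ref{ThC}. We also do not settle the question in characteristic zero, or over $\overline{\mbF}_p$ for small $p$.

\subsection*{Notation and Conventions}
We keep $p$, $k$, $X$, and $g$ as above, and we write $W:=W(k)$ and $W_0:=W(\overline{\mbF}_p)$. The letter $F$ denotes absolute Frobenius, and $\omega$ denotes the relative dualizing sheaf of a curve. We set
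\[
\delta:=\frac{3(g-1)}{p-1}.
\]
For a bundle on a cover $Y$ of $X$, the quantities $\deg$, $\mu$, and $\lambda$ are from now on {\bf normalized}, i.e., divided by the degree of $Y/X$. They are then unchanged by further pull-back. So are $\mu_{\min}$ and $\mu_{\max}$, by Galois descent of the Harder--Narasimhan filtration.

\section{Periodic connections}\label{S2}

In this section, we introduce a condition on a $p$-adic connection that only involves the generic point of the reduction. We show that it controls every special fiber.

\subsection{Definition}

A {\bf stratified} module is an $\mcO$-coherent module over the full ring $\mcD$ of relative differential operators. Consider a smooth curve over an algebraically closed field of characteristic $p$, or its function field. Stratified modules on it are locally free and form an abelian category in which every object has finite length. By Cartier descent, $F^*$ is an auto-equivalence of this category (cf.~\cite[\S\,1]{Gie}). Restriction from the curve to its function field is fully faithful and is bijective on subobjects (cf.~\cite[\S\,2]{Kin}).

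Let $T$ be a discrete valuation ring with uniformizer $p$, and let $C/T$ be a smooth proper curve with geometrically connected fibers. Denote by $\xi$ the generic point of its special fiber. Choose $x\in\mcO_\xi$ such that $dx$ generates $\omega_\xi$, and put $\partial:=d/dx$. Let $(V,\nabla)$ be a finite-dimensional vector space over $\mr{Frac}(\mcO_\xi)$ with a connection relative to $T$.

A {\bf $\mcD$-lattice} in $V$ is an $\mcO_\xi$-lattice stable under all $\nabla_\partial^m/m!$. This means stability under $\mcD$, so it does not depend on $x$. The reduction of a $\mcD$-lattice gives a stratified module over the function field of the geometric special fiber. Its class $[V]$ in the Grothendieck group is independent of the lattice, by the Brauer--Nesbitt argument.

\begin{defi}
We call $(V,\nabla)$ {\bf periodic} if it has a $\mcD$-lattice and $F^{f*}[V]=[V]$ for some $f\geq1$.
\end{defi}

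\begin{lemma}\label{Lper}
\begin{itemize}
\item[(i)] Let $T\to T'$ be a local homomorphism of discrete valuation rings with uniformizer $p$. Then $V$ is periodic if and only if its base change to $T'$ is periodic.
\item[(ii)] Periodicity is preserved by pull-back along a finite \'etale morphism $C'\to C$ of curves as above. It is also preserved by replacing $\nabla$ with $\nabla+c\,du/u$, where $u\in\mcO_\xi^\times$ and $c\in\mbZ_{(p)}$.
\end{itemize}
\end{lemma}
\begin{proof}
A $\mcD$-lattice exists exactly when the matrices of the $\nabla_\partial^m/m!$ on a fixed basis are bounded, and this is insensitive to base change. An extension of algebraically closed fields of constants commutes with $\mr{Hom}$ of stratified modules. It also preserves semisimplicity, because the socle of the extended module is invariant under the automorphisms of the extension and hence descends. Thus it sends distinct simple objects to distinct simple objects, and is injective on Grothendieck groups. This proves (i).

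Pull-back is exact and commutes with $F^*$. The rank-one connection $d+c\,du/u$ has a $\mcD$-lattice, since $\binom cm\in\mbZ_{(p)}$. Its reduction has finite order prime to $p$, so it is fixed by a power of $F^*$. This proves (ii).
\end{proof}

\subsection{Specialization}

\begin{prop}\label{Pspec}
Let $C$ be a smooth proper curve over $W[\![t]\!]$ with geometrically connected fibers, and let $\mcU$ be a vector bundle with relative connection on $C[1/p]$. Suppose that the generic fiber of $\mcU$ is periodic over $W[\![t]\!]_{(p)}$. Then $\mcU$ extends to a vector bundle $\Lambda$ on $C$ whose restriction $\Lambda_k$ to the closed fiber is a successive extension of \'etale trivializable bundles.
\end{prop}
\begin{proof}
Fix a $\mcD$-lattice at $\xi$. Let $\Lambda$ be the sheaf on $C$ of those sections of $\mcU$ whose germ at $\xi$ lies in this lattice. It is $\mcD$-stable. It is coherent, because it is contained in $p^{-c}\Lambda_0$ for a reflexive coherent extension $\Lambda_0$ of $\mcU$ and some $c$. The sheaf $\overline\Lambda:=\Lambda/p\Lambda$ embeds in its generic stalk, so it is flat over $k[\![t]\!]$. Its fibers over $k[\![t]\!]$ are stratified, hence locally free. It follows that $\overline\Lambda$, and then $\Lambda$, is locally free.

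By assumption, $\overline\Lambda$ and $F^{f*}\overline\Lambda$ have the same composition factors on the geometric generic fiber, for some $f\geq 1$. The two composition series and the isomorphisms between their factors are defined over a finite extension of $k(\!(t)\!)$. We extend these series by saturation over its valuation ring, whose residue field is again $k$. By the Brauer--Nesbitt argument, two $\mcD$-stable models of one stratified bundle have special fibers with the same composition factors. Hence $F^{f*}[\Lambda_k]=[\Lambda_k]$.

Since $F^*$ is an auto-equivalence, $F^{f*}$ permutes the finitely many composition factors of $\Lambda_k$. Each of them is therefore fixed by a power of $F^*$, and so is \'etale trivializable by the theorem of Lange and Stuhler (cf.~\cite{LaSt}).
\end{proof}

\section{Conformal blocks with a moving point}\label{S3}

This section takes place in characteristic zero. We recall the facts on conformal blocks that we need, and construct a bundle that maps to all rank-two bundles with trivial determinant.

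\subsection{Review}

Fix an odd integer $\ell\geq1$ and put $\kappa:=\ell+2$. For $0\leq a\leq\ell$, let $V_a$ be the $a$-th symmetric power of the standard representation of $\mathfrak{sl}_2$. Let $H_a=\bigoplus_{m\geq0}H_a(m)$ be the irreducible integrable level-$\ell$ module over the affine Lie algebra with $H_a(0)=V_a$. We set
\[
h_a:=\frac{a(a+2)}{4\kappa},\qquad h:=h_1=\frac{3}{4\kappa}.
\]
Consider a pointed stable curve whose marked points carry labels $a_i$ and formal coordinates. A {\bf conformal block} is a linear form on $\bigotimes_iH_{a_i}$ that is invariant under the $\mathfrak{sl}_2$-valued functions regular outside the marked points. (Auxiliary points with label $0$ are added when necessary.) Conformal blocks form vector bundles on the stacks $\overline{\mcM}_{g,r}$ over $\mbQ$. Here a change of formal coordinate is normalized to act trivially on $V_a$, so a rescaling acts on $H_a$ through its grading.

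We use the following standard facts (cf.~\cite{TsKa}, \cite{TUY}; see also \cite[\S\,2]{Fak} and \cite[Theorem 8.5.1]{DGT}).

\begin{itemize}
\item[(CB1)] In genus zero, restriction to $\bigotimes_i V_{a_i}$ embeds the bundle of blocks as a subbundle of the trivial bundle of invariant forms. For three points with labels $a,b,c$, it has rank one if $a+b+c$ is even and at most $2\ell$ and the triangle inequalities hold. We then call $(a,b,c)$ {\bf admissible}. Otherwise it is zero.

\item[(CB2)] (Sewing.) Suppose that some nodes $\nu$ are smoothed by the equations $z_\nu z'_\nu=q_\nu$, where $z_\nu,z'_\nu$ are formal coordinates on the two branches. Take a block on the normalization, with the same label $a_\nu$ on both branches of $\nu$. Contract it with $\sum_m q_\nu^m\gamma_m$ at each $\nu$, where $\gamma_m\in H_{a_\nu}(m)^{\otimes2}$ is dual to the invariant pairing. This gives an isomorphism from the direct sum, over all labels $a_\nu$, of the blocks on the normalization, with the $q_\nu$ adjoined, onto the blocks of the formal smoothing.

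\item[(CB3)] Let a point with label $1$ move in the smooth locus, away from the other marked points. For a local coordinate $x$, the formula $\nabla_{dx}\psi=d\psi-(\psi\circ L_{-1})\,dx$ defines a connection along the curve. These connections form a {\bf twisted connection}: a rule assigning to each local generator $\eta$ of $\omega$ a connection $\nabla_\eta$, with $\nabla_{u\eta}=\nabla_\eta+h\,du/u$. It commutes with sewing at nodes away from the moving point.

\item[(CB4)] Let the moving point approach a marked point with label $a$ and formal coordinate $z$. This family is obtained by sewing in, with parameter $z$, a line whose points $0,1,\infty$ have labels $a,1,a'$, where $a'=a\pm1$. The sewn blocks have the form
\[
e(u\otimes v\otimes\cdots)=\psi_0(\mcY(u,z)v\otimes\cdots)\qquad(u\in V_1,\ v\in H_a).
\]
Here $\psi_0$ is a block with label $a'$, and $\mcY(u,z):H_a\to H_{a'}(\!(z)\!)$ maps $V_a$ into $H_{a'}[\![z]\!]$. Moreover, for $\zeta\in\mathfrak{sl}_2[t^{\pm1}]$,
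\begin{equation}\label{Ecoll}
[\zeta,\mcY(u,z)]=\mcY(\zeta(z)u,z),\qquad \nabla_{dz/z}\big(z^{h_{a'}-h_a}e\big)=0.
\end{equation}
\end{itemize}

One may think of a twisted connection as a connection on the tensor product with $\omega^h$. The second equality in \eqref{Ecoll} then says that $z^{h_{a'}-h_a}e\otimes(dz/z)^h$ is horizontal.

\subsection{Maps to rank-two bundles}

For a stable curve $(C,\sigma)$ of genus $g$ with one marked point, let $\mcV$ denote the bundle on $C$ of blocks with label $\ell$ at $\sigma$ and label $1$ at the moving point. It is pulled back from $\overline{\mcM}_{g,2}$, the universal curve over $\overline{\mcM}_{g,1}$.

The bundle $\mcV$ is nonzero. Indeed, the triples $(1,\ell,\ell-1)$ and $(\ell-1,\frac{\ell-1}2,\frac{\ell-1}2)$ are admissible, and the remaining handles can be labeled by $0$. This is where we use that $\ell$ is odd. At $\sigma$, only $a'=\ell-1$ occurs in (CB4), and $h_{\ell-1}-h_\ell-h=-\frac12$. Hence $\mcV$ has a formal basis at $\sigma$ satisfying
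\begin{equation}\label{Eres}
\nabla_{dz}(e)=\tfrac12\,e\,dz/z.
\end{equation}

\begin{prop}\label{Pmap}
Let $(C,\sigma)$ be a smooth pointed curve of genus $g$ over a field $K$ of characteristic zero. Then $\mr{Hom}(\mcV,\mcE)\neq0$ for every rank-two bundle $\mcE$ on $C$ with trivial determinant.
\end{prop}
\begin{proof}
We may assume that $K$ is algebraically closed. Let $t$ be a formal coordinate at $\sigma$. Consider a finite sequence $(\zeta_i)$ of strictly upper or strictly lower triangular elements of $\mathfrak{sl}_2(K[t^{\pm1}])$. Put $\gamma:=\prod_i\exp(\zeta_i)\in\mr{SL}_2(K[t^{\pm1}])$. The $\zeta_i$ act locally nilpotently on each $H_a$, so the same product defines an operator $\widehat\gamma$ on $H_a$. Let $\mcE_\gamma$ be the extension of $V_1\otimes\mcO_{C\setminus\sigma}$ by the lattice $\gamma\cdot V_1[\![t]\!]$. Every $\mcE$ as in the statement has this form, because it is trivial on $C\setminus\sigma$ and $\mr{SL}_2(K[t^{\pm1}])$ is generated by elementary matrices.

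Fix $0\neq v\in V_\ell$, and consider on $C\setminus\sigma$ the pairing
\[
\mcV\otimes V_1\to\mcO,\qquad \psi\otimes u\mapsto\psi(u\otimes\widehat\gamma v).
\]
The first equality in \eqref{Ecoll} gives $\mcY(\gamma(z)u,z)\,\widehat\gamma=\widehat\gamma\,\mcY(u,z)$. So, for a member $e$ of the sewn basis at $\sigma$,
\[
e(\gamma(z)u\otimes\widehat\gamma v)=\psi_0(\widehat\gamma\,\mcY(u,z)v)\in K[\![z]\!].
\]
Hence the pairing defines a morphism $\mcV\to\mcE_\gamma^\vee\cong\mcE_\gamma$ on all of $C$.

As $(\zeta_i)$ varies, the vectors $\widehat\gamma v$ span a nonzero submodule of $H_\ell$, hence all of $H_\ell$. A block is determined by its restriction to $V_1\otimes H_\ell$. Thus the morphism is nonzero for some sequence $(\zeta'_j)$.

Now let $(\zeta_i)$ represent $\mcE$. For $c\in K$, concatenate $(c\zeta'_j)$ and $((1-c)\zeta_i)$. We obtain a family of bundles $\mcE_c$ on $C$, parametrized by the affine line, with $\mcE_0\cong\mcE$. The pairing depends polynomially on $c$ and is nonzero at $c=1$. So $\mr{Hom}(\mcV,\mcE_c)\neq0$ for almost all $c$, and by semicontinuity also for $c=0$.
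\end{proof}

\section{Frobenius pull-back of conformal blocks}\label{S4}

In this section, we assume that
\[
p\equiv\pm1\pmod{2\kappa},
\]
and we prove that $\mcV$ is periodic. Note that $p\geq2\kappa-1=2\ell+3$. We write $Q:=p^f$, where $f$ is sufficiently divisible. In particular $8\kappa$ divides $Q-1$, so every $(1-Q)h_a$ is an even integer.

\subsection{The three-pointed line}

We regard $V_a$ as a module over $\mbZ_{(p)}$. Since $2\ell<p$, it is self-dual, and the Clebsch--Gordan decomposition of $V_a\otimes V_b$ holds over $\mbZ_{(p)}$. We normalize the pairings in (CB2) to be perfect on these lattices. For each admissible triple, we normalize the three-point block $\tau_{abc}$ to generate the invariant forms on $V_a\otimes V_b\otimes V_c$ over $\mbZ_{(p)}$.

Give the points $0,1,\infty$ of $\mbP^1$ labels $a,b,c$ and the coordinates $z=x$, $1-x$, $1/x$, respectively. Let $\mcB=\mcB(a,b,c)$ be the bundle on $\mbP^1_\mbQ$ of blocks with a further moving point labeled $1$. Let $I$ be the $\mbZ_{(p)}$-module of invariant forms on $V_1\otimes V_a\otimes V_b\otimes V_c$; its rank is at most $2$. Denote by $\mcB^\circ$ the saturated extension of $\mcB$ inside $I\otimes\mcO$ over $\mbZ_{(p)}$, and by $\overline\mcB$ its base change to $\overline{\mbF}_p$.

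At $0$, sewing $\tau_{a1a'}$ with $\tau_{a'bc}$ gives a $\mbQ[\![z]\!]$-basis $\{e_{a'}\}$ of $\mcB$, indexed by those $a'$ for which both triples are admissible. We call it the {\bf sewn basis}, and we do the same at $1$ and $\infty$.

\begin{prop}\label{Plocal}
\begin{itemize}
\item[(i)] At each of $0,1,\infty$, the sewn basis is a $\mbZ_{(p)}[\![z]\!]$-basis of $\mcB^\circ$.
\item[(ii)] Over $\mbP^1\setminus\{0,1,\infty\}$, there is an isomorphism $\varphi:F^{f*}\overline\mcB\to\overline\mcB\otimes\omega^{(1-Q)h}$ such that
\[
\varphi(F^{f*}e_{a'})=z^{(1-Q)(h_{a'}-h_a)}\,e_{a'}\otimes(dz/z)^{(1-Q)h}
\]
at $0$, and such that the corresponding formulas hold at $1$ and $\infty$.
\end{itemize}
\end{prop}
\begin{proof}
We may assume that $\mcB\neq0$. Put $(A,B,C):=(a+1,b+1,c+1)$. Then $A+B+C$ is even and at most $2\kappa$. The connection is the Knizhnik--Zamolodchikov connection
\[
\nabla_{dx}=d-\frac1\kappa\left(\frac{\Omega_a}{x}+\frac{\Omega_b}{x-1}\right)dx.
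\]
Here $\Omega_a\in\mr{End}(I)$ acts by $(-1\pm A)/2$ on the summand belonging to $V_{a\pm1}\subseteq V_1\otimes V_a$. The operators $\Omega_b$ and $\Omega_c$ are defined likewise, and $\Omega_a+\Omega_b+\Omega_c=-3/2$. Since $V_1\otimes V_a$ splits over $\mbZ_{(p)}$, the value of $e_{a'}$ at $z=0$ generates the corresponding summand of $I$.

Suppose that $I$ has rank two. Then $A,B,C$ satisfy the strict triangle inequalities. Each number $\pm A\pm B\pm C$ is therefore even, nonzero, and less than $2p$ in absolute value, so it is prime to $p$. Comparing eigenvalues with $\Omega_a+\Omega_b+\Omega_c=-3/2$, we conclude that
\begin{equation}\label{Eirr}
\text{no two of $\Omega_a,\Omega_b,\Omega_c$ have a common eigenline modulo $p$.}
\end{equation}

We first treat the case where $\mcB$ has rank one. If $I$ has rank one, let $\beta$ be a generator of $I$. If $I$ has rank two, then $a+b+c=2\ell+1$, and the intermediate labels that occur are $a-1$, $b-1$, $c-1$. The sum of the exponents gives
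\[
\deg\mcB=-\frac{a+b+c+6}{2\kappa}+2h=-1.
\]
So $\mcB$ is spanned by $\beta=(1-x)\beta_0+x\beta_1$, where $\beta_0$, $\beta_1$, and $\beta_1-\beta_0$ are eigenvectors of $\Omega_a$, $\Omega_b$, and $\Omega_c$. By \eqref{Eirr}, we may scale $\beta$ so that $\beta_0,\beta_1$ is a basis of $I$. In either case, $\beta$ generates $\mcB^\circ$ on the affine line, and $x^\alpha(1-x)^{\alpha'}\beta$ is horizontal for some $\alpha,\alpha'\in\frac1{2\kappa}\mbZ$. Hence each sewn basis vector is a local generator of $\mcB^\circ$ multiplied by a unit of $\mbZ_{(p)}$ and by a power of $1-z$ with exponent in $\frac1{2\kappa}\mbZ$. This gives (i), and (ii) holds with
\[
\varphi(F^{f*}\beta):=\big(x^\alpha(1-x)^{\alpha'}\big)^{1-Q}\beta\otimes(dx)^{(1-Q)h}.
\]

Next, suppose that $\mcB$ has rank two. Then $\mcB^\circ=I\otimes\mcO$ and $A+B+C<2\kappa$. We trivialize $\omega^h$ by the multivalued section $\theta:=(x(1-x))^{-1/2\kappa}(dx)^h$. This turns the twisted connection into a logarithmic connection on $I\otimes\mcO$ with exponents $\pm\frac A{2\kappa}$, $\pm\frac B{2\kappa}$, $\pm\frac C{2\kappa}$.

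Let $Z\to\mbP^1$ be the Fermat curve over $W_0$ obtained by extracting $2\kappa$-th roots of $x$ and $1-x$, and let $\Gamma$ be its Galois group. At a ramification point, $s:=z^{1/2\kappa}$ is a local parameter. Let $\mcG$ be the $\Gamma$-equivariant modification of $I\otimes\mcO_Z$ that has the basis $s^{\pm A}e_{a\pm1}(0)$ at the points above $0$, and the analogous bases above $1$ and $\infty$. It has degree zero, and its connection has no poles because $A,B,C<\kappa$. Dividing the horizontal sections of (CB4) by $\theta$ gives, up to roots of unity, the horizontal sections
\[
\epsilon_\pm:=s^{\pm A}(1-z)^{1/2\kappa}e_{a\pm1}.
\]
Their values at $s=0$ form a $W_0$-basis of the fiber of $\mcG$.

By Lemma \ref{Lfrob} below, there is a horizontal equivariant isomorphism $\Phi:F^*\mcG\to\mcG$. Use the Frobenius lift $s\mapsto s^p$. Then $\mcG\cong F^{m*}\mcG$ has a $W_0[\![s]\!]$-basis in which the connection matrix is divisible by $s^{p^m-1}$. So the $\epsilon_\pm$ are integral modulo $s^{p^m}$ for all $m$, and they form a $W_0[\![s]\!]$-basis of $\mcG$. Hence the $e_{a\pm1}$ have integral coefficients, which proves (i).

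Since $\Phi$ is horizontal, it has a constant matrix with respect to $F^*\epsilon_\pm$ and $\epsilon_\pm$. Modulo $p$, this matrix has entries in a finite field. So, for $f$ sufficiently divisible, the reduction $\overline\Phi^{(f)}$ of the $f$-th iterate of $\Phi$ sends $F^{f*}\epsilon_\pm$ to $\epsilon_\pm$ at every ramification point. By equivariance, it descends to $\mbP^1\setminus\{0,1,\infty\}$. Then $\varphi:=\overline\Phi^{(f)}\otimes\theta^{1-Q}$ satisfies (ii).
\end{proof}

It remains to construct $\Phi$. Recall that, since $p$ is odd, Frobenius pull-back is defined for bundles with connection on $Z$: one uses local lifts of Frobenius on the $p$-adic completion and glues by Taylor's formula. Equivariant bundles on $Z$ are parabolic bundles on $\mbP^1$, and the argument below is an instance of parabolic Cartier descent (cf.~\cite[\S\,4]{Wak}).

\begin{lemma}\label{Lfrob}
There is a horizontal $\Gamma$-equivariant isomorphism $F^*\mcG\to\mcG$.
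\end{lemma}
\begin{proof}
We first show that every $\Gamma$-stable line subbundle of $\overline\mcG:=\mcG/p\mcG$ has negative degree. Such a subbundle comes from a line subbundle of $I\otimes\mcO_{\mbP^1}$ modulo $p$, say of degree $-m\leq0$. Its degree divided by $|\Gamma|$ is the parabolic degree
\[
-m+\frac{\pm A\pm B\pm C}{2\kappa}.
\]
The sign of $A$ is positive exactly when the fiber at $0$ is spanned by $e_{a-1}(0)$, and likewise for $B$ and $C$. If $m\geq1$, this number is negative because $A+B+C<2\kappa$. If $m=0$, the subbundle is constant, so at most one sign is positive by \eqref{Eirr}. The number is then negative by the strict triangle inequalities.

The inertia groups act on the fibers of $F^*\mcG$ through the $p$-th powers of their characters on $\mcG$. These characters come in inverse pairs, and $p\equiv\pm1\pmod{2\kappa}$. Hence, after embedding $W_0$ in $\mathbb{C}$, the two equivariant connections define rank-two local systems on $\mbP^1\setminus\{0,1,\infty\}$ with conjugate local monodromies. They are irreducible, as $\pm A\pm B\pm C\notin2\kappa\mbZ$. By Riemann's rigidity theorem (cf.~\cite{Kat2}), they are isomorphic. So there is a horizontal equivariant morphism $\Phi:F^*\mcG\to\mcG$ whose reduction $\overline\Phi$ is nonzero.

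Suppose that $\overline\Phi$ has rank one. Its image has negative degree, so its kernel has positive degree. The kernel is $\Gamma$-stable and is preserved by the canonical connection on $F^*\overline\mcG$. By Cartier descent (cf.~\cite[Theorem 5.1]{Kat1}), it is the pull-back of a $\Gamma$-stable line subbundle of $\overline\mcG$ of positive degree, which is impossible. Thus $\overline\Phi$ is injective. Both bundles have degree zero, so $\overline\Phi$ and $\Phi$ are isomorphisms.
\end{proof}

\subsection{Curves of higher genus}

\begin{thm}\label{Tper}
Let $T$ be a discrete valuation ring with uniformizer $p$. Let $(C,\sigma)$ be a smooth pointed curve over $T$ whose special fiber lies over the generic point of $\mcM_{g,1}\otimes\mbF_p$. Then the generic fiber of $(\mcV,\nabla_\eta)$ is periodic, for any generator $\eta$ of $\omega_\xi$.
\end{thm}
\begin{proof}
Near the generic point of its fiber at $p$, the stack $\mcM_{g,1}$ is a scheme, and its local ring there is a discrete valuation ring with uniformizer $p$. By Lemma \ref{Lper}, it is therefore enough to treat one such $T$ and $C$.

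Choose a connected trivalent graph of genus $g$ with one leg. Place a three-pointed line at each vertex, with the coordinates used above, and sew the lines with parameters $q=(q_\nu)$ indexed by the edges. This gives the universal deformation $(C,\sigma)$ of a totally degenerate curve over $S:=W_0[\![q]\!]$ (cf.~\cite{IhNa}). We take $T:=S_{(p)}$, and we put $K_0:=W_0[1/p]$.

{\it Step 1: local bases.} The $q$-adic completion of $C$ is glued from the following charts:
\begin{itemize}
\item for each vertex $v$, the constant deformation of $\mbP^1\setminus\{0,1,\infty\}$;
\item for each edge $\nu$, the ring $W_0[\![z,z',(q_{\nu'})_{\nu'\neq\nu}]\!]$, where $q_\nu=zz'$;
\item for the leg, the ring $S[\![z]\!]$.
\end{itemize}
Each overlap is given by the ring $P:=W_0(\!(z)\!)[\![q]\!]$. There are corresponding charts over $K_0[\![q]\!]$, and we describe $\mcV$ on them.

On the chart of $v$, (CB2) identifies $\mcV$ with a direct sum of constant deformations of bundles $\mcB(a,b,c)$, compatibly with the twisted connections. The sum is over the labelings $(a_\nu)$ of the edges that are admissible at all vertices other than $v$. The leg has label $\ell$, the labels at $v$ are $a,b,c$, and the other vertices carry the blocks $\tau$.

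On the chart of an edge or of the leg, the two-pointed curve is sewn along the graph obtained by inserting there a new vertex, which carries the moving point. The new edges have parameters $z,z'$ in the first case and $z$ in the second. By (CB2), sewing the blocks $\tau$ gives a basis of $\mcV$ indexed by the admissible labelings of the new graph.

We compare these descriptions on an overlap. Let $a'$ be the label between the new vertex and $v$, and let $a$ be the label on its other side. Sew first along the edge with parameter $z$. This produces the vector $e_{a'}$ of $\mcB(a,b,c)$, with the coordinate at the point labeled $a$ rescaled by $z$. On $H_a(m)$, the rescaling turns $z'^m$ into $(zz')^m=q_\nu^m$. Hence our basis vector is exactly $e_{a'}$ in the corresponding summand of the chart of $v$.

{\it Step 2: an integral model.} By Step 1 and Proposition \ref{Plocal}, (i), the transition matrices are invertible over $P$ once each $\mcB$ is replaced by $\mcB^\circ$. The twisted connection is integral on every chart, with a logarithmic pole along $\sigma$. Indeed, it is the Knizhnik--Zamolodchikov connection on a vertex chart, and it is diagonal and given by \eqref{Ecoll} on the other charts.

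We apply formal gluing modulo the powers of $(q)$ (cf.~\cite[Tag 05ES]{Sta}), followed by Grothendieck's existence theorem. Twisted connections are sections of a torsor under a coherent sheaf, so both theorems apply to them as well. We obtain a vector bundle $\mcV^\circ$ with twisted connection on $C/S$, which becomes isomorphic to $\mcV$ over $K_0[\![q]\!]$.

On the generic fiber of $C$, the horizontal morphisms $\mcV^\circ\to\mcV$ form a finite-dimensional space whose formation commutes with field extension. So $\mcV^\circ$ and $\mcV$ are already isomorphic over the infinite field $\mr{Frac}(S)$, and it suffices to prove that $\mcV^\circ$ is periodic.

{\it Step 3: a $\mcD$-lattice.} Fix an overlap. It gives a local homomorphism $\mcO_\xi\to P_{(p)}$ of discrete valuation rings with uniformizer $p$. Differential operators on $\mcO_\xi$ extend to $P_{(p)}$-linear combinations of the $(d/dz)^m/m!$, and $\eta=u\,dz/z$ for a unit $u$. Over $P_{(p)}$, the bundle $\mcV^\circ$ has a basis of vectors $e$ such that $z^{\alpha}u^{-h}e$ is horizontal for $\nabla_\eta$, where $\alpha\in\mbZ_{(p)}$ depends on $e$. The lattice they span is $\mcD$-stable, because $\binom\alpha m$ and $\binom hm$ are $p$-integral. Hence $\mcV^\circ_\xi$ is a $\mcD$-lattice.

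{\it Step 4: Frobenius.} Write $\overline\mcV$ for the reduction of $\mcV^\circ$ modulo $p$. We define a map $F^{f*}\overline\mcV\to\overline\mcV\otimes\omega^{(1-Q)h}$, with poles, chart by chart. On a vertex chart, we use the map
\[
\prod_\nu q_\nu^{(1-Q)h_{a_\nu}}\cdot\varphi
\]
on the summand labeled $(a_\nu)$, with $\varphi$ as in Proposition \ref{Plocal}, (ii). On the overlap with the chart of an edge $\nu$, this sends $F^{f*}e$ to
\[
\Big(z^{h_{a'}}z'^{\,h_a}\prod_{\nu'\neq\nu}q_{\nu'}^{h_{a_{\nu'}}}\Big)^{1-Q}e\otimes(dz/z)^{(1-Q)h}.
\]
This expression is symmetric in the two branches, since $dz/z=-dz'/z'$ and $(1-Q)h$ is even. So it defines the map on the chart of $\nu$. On the chart of the leg, we likewise use the monomial formula obtained on its only overlap.

After we multiply by a power of $\prod_\nu q_\nu$ and allow a pole along $\sigma$, these maps are regular. They glue and algebraize to a morphism that is generically an isomorphism. Up to constants, it sends the Frobenius pull-backs of the horizontal sections of Step 3 to those same sections, so it commutes with all differential operators. Hence the stratified module $\overline\mcV_\xi$ is isomorphic to its pull-back by $F^f$.
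\end{proof}

\begin{cor}\label{Cmodel}
There exist a pointed lifting $(X_W,\sigma)$ of $X$ over $W$, a connected finite \'etale cover $\pi:Y_W\to X_W$, and a line bundle $\mcL$ and a vector bundle $\Lambda$ on $Y_W$ with the following properties:
\begin{itemize}
\item $\mcL$ has normalized degree $\frac{3(g-1)}{2\kappa}+\frac12$;
\item $\Lambda[1/p]\cong\pi^*\mcV\otimes\mcL$;
\item $\Lambda/p\Lambda$ is a successive extension of \'etale trivializable bundles.
\end{itemize}
\end{cor}
\begin{proof}
Choose a point of $X$, and \'etale coordinates on $\mcM_{g,1}$ over $W$ centered at this pointed curve. Send these coordinates to elements of $tW[\![t]\!]$ whose reductions are algebraically independent over $k$. We obtain a deformation $(C,\sigma)$ of $X$ over $W[\![t]\!]$ to which Theorem \ref{Tper} applies, with $T=W[\![t]\!]_{(p)}$.

A cyclic cover of $X$ of degree $4\kappa$ lifts to a finite \'etale cover $\pi:C'\to C$. The line bundle $\pi^*(\omega^{3}(2\kappa\sigma))$ has a $4\kappa$-th root $\mcL$, because its usual degree is divisible by $4\kappa$, the integer $4\kappa$ is invertible, and the base is strictly henselian. The twisted connection induces a connection on $\pi^*\mcV\otimes\mcL$, and it has no poles by \eqref{Eres}. At the generic point of the reduction, it is the pull-back of $\nabla_\eta$ modified by $\frac1{4\kappa}du/u$ for a unit $u$. So it is periodic, by Theorem \ref{Tper} and Lemma \ref{Lper}. We now apply Proposition \ref{Pspec} and set $t=0$.
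\end{proof}

\section{Global generation on \'etale covers}\label{S5}

We return to characteristic $p$. In this section, we prove the lower bound for $\lambda$ and deduce Theorem \ref{ThA}.

\subsection{Line subbundles}

\begin{thm}\label{Ttwo}
Every rank-two bundle $\mcE$ on $X$, or on a cover of $X$, satisfies $\lambda(\mcE)\geq\mu(\mcE)-\delta$.
\end{thm}
\begin{proof}
We first show that $\lambda(\mcE)\geq-\delta-1$ when $\mcE$ is a bundle on $X$ with trivial determinant. For $p=3$, this holds because Riemann--Roch gives a line subsheaf of degree $-g$.

Let $p\geq5$, and let $\kappa$ be the odd one of the two integers $(p\pm1)/2$. Then $\kappa\geq3$, and Section \ref{S4} applies with $\ell=\kappa-2$. Take the data of Corollary \ref{Cmodel}, and lift $\mcE$ to a bundle $\mcE_W$ on $X_W$ with trivial determinant. By Proposition \ref{Pmap}, there is a nonzero morphism $\Lambda\to\pi^*\mcE_W\otimes\mcL$. After division by a power of $p$, its reduction is nonzero.

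Consider the first step of the filtration of $\Lambda/p\Lambda$ on which this reduction does not vanish. It gives a nonzero morphism from an \'etale trivializable bundle to $\pi^*\mcE\otimes\mcL$. So $\mcL^{-1}$ embeds in $\mcE$ on a further cover, and
\[
\lambda(\mcE)\geq-\frac{3(g-1)}{2\kappa}-\frac12\geq-\delta-1.
\]

Now let $\mcE$ be arbitrary. Choose a cover $Y$ of $X$, of large degree $m$, on which $\det\mcE$ has a square root. Twist $\mcE$ by the inverse of this root and apply the above to the curve $Y$, whose genus is $m(g-1)+1$. In normalized degrees, this gives $\lambda(\mcE)\geq\mu(\mcE)-\delta-1/m$. It remains to let $m$ tend to infinity.
\end{proof}

\begin{prop}\label{Pflag}
Let $\mcE$ be a rank-$n$ bundle on $X$, and let $\varepsilon>0$. On some cover, $\mcE$ has a flag of subbundles $0=\mcE_0\subset\dots\subset\mcE_n=\mcE$ whose quotients $\mcL_j:=\mcE_j/\mcE_{j-1}$ are line bundles with
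\[
\deg\mcL_{j+1}\leq\deg\mcL_j+2\delta+\varepsilon\qquad(1\leq j<n).
\]
In particular, $\lambda(\mcE)\geq\mu(\mcE)-(n-1)\delta$.
\end{prop}
\begin{proof}
Over all complete flags on all covers, the sum $\sum_j\deg\mcE_j$ is bounded above, since $\deg\mcE_j\leq j\,\mu_{\max}(\mcE)$. Choose a flag for which it is within $\varepsilon/2$ of the supremum. A line subbundle of $\mcE_{j+1}/\mcE_{j-1}$ on a further cover defines a new flag in which only $\mcE_j$ changes. So its degree is at most $\deg\mcL_j+\varepsilon/2$. By Theorem \ref{Ttwo},
\[
\tfrac12(\deg\mcL_j+\deg\mcL_{j+1})-\delta\leq\deg\mcL_j+\tfrac\varepsilon2,
\]
which is the required inequality. Averaging gives $\mu(\mcE)\leq\deg\mcL_1+(n-1)(\delta+\varepsilon/2)$, and the last assertion follows.
\end{proof}

\subsection{Generation by sections}

\begin{thm}[cf. Theorem \ref{ThA}]\label{Tgen}
Let $\mcE$ be a rank-$n$ bundle on $X$ with $\mu_{\min}(\mcE)>2(n-1)\delta$. Then, on some cover, $\mcE$ is a quotient of a direct sum of globally generated line bundles of positive degree. This applies to every ample bundle of rank $n$ if $p>6n(n-1)(g-1)+1$.
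\end{thm}
\begin{proof}
Choose $\varepsilon>0$ so small that the numbers
\[
c_j:=\mu_{\min}(\mcE)-(n-j)(2\delta+\varepsilon)-\varepsilon\qquad(1\leq j\leq n)
\]
are positive, and take a flag as in Proposition \ref{Pflag}. Since $\deg\mcL_n\geq\mu_{\min}(\mcE)$, we have $\deg\mcL_j>c_j$ for all $j$.

Fix $i$. We claim that, for each $j\leq i$, the bundle $\mcE_i/\mcE_{j-1}$ has on some cover a line subsheaf of degree greater than $c_j$ that maps nontrivially to $\mcL_i$. For $j=i$, we take $\mcL_i$. Given such a subsheaf $\mcN$ of $\mcE_i/\mcE_j$, its inverse image in $\mcE_i/\mcE_{j-1}$ is an extension of $\mcN$ by $\mcL_j$. We have $c_j<\deg\mcN-2\delta$ and $c_j<\deg\mcL_j$, so Lemma \ref{Llift} below gives the next subsheaf. This proves the claim. Taking $j=1$ for every $i$, we see that $\mcE$ is generically spanned, on some cover, by line subsheaves of positive degree.

Consider the subsheaves of $\mcE$ that become, on some cover, sums of line subsheaves of positive degree. They are closed under sums, so there is a largest one, $\mcE_+$. Every line subsheaf of positive degree on any cover lies in the pull-back of $\mcE_+$, because the sum of its conjugates on a Galois cover descends to $X$. Hence $\mcE_+$ has rank $n$. By Lemma \ref{Lline} below, there is a cover $\pi$ on which $\mcE_+$ is a sum of globally generated line subsheaves of positive degree.

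Suppose that $\mcE_+\neq\mcE$. Then there are a point $y$ of this cover, a uniformizer $t$ at $y$, and a local section $v$ of $\pi^*\mcE$ such that $v\notin\pi^*\mcE_+$ and $tv\in\pi^*\mcE_+$. Choose a global section $s$ of $\pi^*\mcE_+$ that is congruent to $tv$ modulo $t\cdot\pi^*\mcE_+$. As a section of $\pi^*\mcE$, it vanishes at $y$, so it defines an embedding $\mcO(y)\to\pi^*\mcE$. The image has positive degree and contains $s/t\notin\pi^*\mcE_+$, which is a contradiction. Thus $\mcE_+=\mcE$.

Finally, every nonzero quotient bundle of an ample bundle has positive degree. So an ample bundle of rank $n$ has $\mu_{\min}\geq1/n$, and this exceeds $2(n-1)\delta$ when $p>6n(n-1)(g-1)+1$.
\end{proof}

We now prove the two lemmas invoked above.

\begin{lemma}\label{Llift}
Let $0\to\mcL\to\mcG\to\mcN\to0$ be an extension of line bundles on a cover of $X$, and let $c<\min\{\deg\mcL,\ \deg\mcN-2\delta\}$. Then, on a further cover, $\mcG$ has a line subsheaf of degree greater than $c$ that maps nontrivially to $\mcN$.
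\end{lemma}
\begin{proof}
On a cover of large degree, we can choose a line subsheaf $\mcL'\subseteq\mcL$ with $c<\deg\mcL'<\deg\mcN-2\delta$. The map $H^1(\mcN^{-1}\otimes\mcL')\to H^1(\mcN^{-1}\otimes\mcL)$ is surjective, so $\mcG$ contains an extension $\mcG'$ of $\mcN$ by $\mcL'$. By Theorem \ref{Ttwo},
\[
\lambda(\mcG')\geq\tfrac12(\deg\mcL'+\deg\mcN)-\delta>\deg\mcL'.
\]
A line subsheaf of $\mcG'$ of degree greater than $\deg\mcL'$ is not contained in $\mcL'$, so it maps nontrivially to $\mcN$.
\end{proof}

\begin{lemma}\label{Lline}
A line bundle $\mcL$ of positive degree on a cover of $X$ is \'etale globally generated.
\end{lemma}
\begin{proof}
We may assume that $\mcL$ is a bundle on $X$, of degree $d$. After passing to a double cover if necessary, we may also assume that $p\nmid g$. Let $\iota:X\to J$ be an Abel--Jacobi map, and let $\Theta$ be a symmetric line bundle defining the principal polarization. Since $\deg\iota^*\Theta=g$, there is $\alpha\in\mr{Pic}^0(J)$ with $\iota^*(\Theta^d\otimes\alpha^g)\cong\mcL^g$.

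The line bundle $\mcA:=\Theta^{4gd}\otimes[2g]^*\alpha$ on $J$ is globally generated, and $\mcA^g\cong[2g]^*(\Theta^d\otimes\alpha^g)$. Consider the cover of $X$ obtained by pulling back $[2g]:J\to J$. On it, the pull-backs of $\mcA$ and $\mcL$ differ by a $g$-torsion line bundle. That bundle becomes trivial on a further cover.
\end{proof}

\section{Frobenius-destabilized bundles as an obstruction}\label{S6}

In this section, we prove the upper bound for $\lambda$ and deduce Theorem \ref{ThB}. We assume that $k$ is uncountable and that $2\leq n<p$. A property holds for a {\bf very general} bundle of rank $n$ and degree $d$ if it holds outside a countable union of proper closed subsets of the moduli space of stable bundles.

\begin{thm}[cf. Theorem \ref{ThC}]\label{Tupper}
A very general bundle $\mcE$ of rank $n$ and degree $d$ on $X$ satisfies
\[
\lambda(\mcE)\leq\frac{\lceil pd/n\rceil-(n-1)(g-1)}{p}.
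\]
\end{thm}
\begin{proof}
Let $\mcL$ be a line bundle of degree $b:=\lceil pd/n\rceil-(n-1)(g-1)$. Then $F_*\mcL$ has rank $p$ and degree $D:=b+(p-1)(g-1)$. By Hirschowitz's bound (cf.~\cite{Hir}, \cite[\S\,2]{JoPa}), every bundle of rank $p$ and degree $D$ has a rank-$n$ subbundle of degree at least
\[
\left\lfloor\frac{nD-n(p-n)(g-1)}{p}\right\rfloor=\left\lfloor\frac{n\lceil pd/n\rceil}{p}\right\rfloor\geq d.
\]
So $F_*\mcL$ has a subsheaf $\mcE_0$ of rank $n$ and degree $d$. (For $n\mid d$ and $p$ large, these subsheaves are the maximally Frobenius-destabilized bundles of \cite{JoPa}.)

For a cover $\pi:Y\to X$, we have $\pi^*F_*\mcL\cong F_*\pi^*\mcL$. By adjunction, a line subsheaf $\mcN\subseteq\pi^*\mcE_0$ gives a nonzero morphism $F^*\mcN\to\pi^*\mcL$. Hence $\lambda(\mcE_0)\leq b/p$.

Now fix $\pi$ and a component of $\mr{Pic}(Y)$ of normalized degree greater than $b/p$. Consider the bundles $\mcE$ such that $\mr{Hom}(\mcN,\pi^*\mcE)\neq0$ for some $\mcN$ in this component. Since the component is proper, they form a closed subset of the stack of bundles of rank $n$ and degree $d$. This stack is irreducible, and the subset does not contain $\mcE_0$. So it meets the stable locus in a proper closed subset. There are only countably many covers and components, and the assertion follows.
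\end{proof}

\begin{cor}[cf. Theorem \ref{ThB}]\label{Cneg}
Suppose that $0<pd/n\leq(n-1)(g-1)-1$. Then a very general bundle $\mcE$ of rank $n$ and degree $d$ is ample, and $H^0(Y,\pi^*\mcE)=0$ for every cover $\pi:Y\to X$. One may take $d=1$ if $p\leq n(n-1)(g-1)-n$.
\end{cor}
\begin{proof}
Theorem \ref{Tupper} gives $\lambda(\mcE)<0$, so $\mcE$ has no section on any cover. Ampleness is open in families, so it remains to exhibit one ample bundle of rank $n$ and degree $d$. Let $\rho:X'\to X$ be a cyclic cover of degree $n$, which exists because $n<p$. Let $\mcA$ be a line bundle on $X'$ whose usual degree is $d$. Then $\rho_*\mcA$ has rank $n$ and degree $d$. It is ample, because its pull-back by $\rho$ is the direct sum of the conjugates of $\mcA$.
\end{proof}

\end{document}
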